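# Entangled frequency estimation in a dissipative environment: exact scaling laws beyond the Zeno limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal precision of frequency estimation with $N\to\infty$ freely evolving qubits, each coupled along a single axis to its own Gaussian environment. No weak-coupling, Markov or rotating-wave approximation is made. For an Ornstein-Uhlenbeck environment we prove that (i) any nonzero perpendicular coupling raises the maximal quantum Fisher information from order $N$ to order $N^{8/5}$, and the information per unit time from $N^{3/2}$ to $N^{9/5}$; and (ii) a Greenberger-Horne-Zeilinger state with local readout attains the optimal prefactor. This prefactor fixes the dependence on the memory time and the best weight of the perpendicular coupling. For smooth correlation functions the information per unit time reaches $N^{11/6}$, which is optimal at short interrogation times. Both rates exceed the $N^{7/4}$ law previously reported for exactly transversal coupling.

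## I. Introduction

The precision of a quantum sensor depends on the memory of its environment and on the direction in which the environment acts. Wu and Shi [1] studied both effects for one qubit with Hamiltonian $\frac12\Delta\sigma_x$, coupled through $\sigma_x+\chi\sigma_z$ to a bath with Ornstein-Uhlenbeck (OU) correlations. Their numerical solutions showed that memory increases the quantum Fisher information (QFI) for $\Delta$, and that a suitable $\chi\ne0$ outperforms pure dephasing. Tamascelli *et al.* [2] found a similar benefit when estimating bath parameters. These observations leave open how large the gains can be and which $\chi$ is best.

For $N$ entangled probes the usual benchmark is the QFI per unit time. Markovian dephasing limits it to order $N$ [3–6]. Dephasing that is quadratic at short times permits the Zeno scaling $N^{3/2}$ [7,8], which is optimal for phase-covariant noise of that kind [9,10]. For transversal white noise, Chaves *et al.* [11] found $N^{5/3}$ by numerical and semi-analytical arguments, and a parity readout was analyzed in Ref. [12]. The largest exponent we know of for uncontrolled probes in independent stationary baths is due to Haase *et al.* [13]. From a weak-coupling treatment of Ohmic baths, they reported $N^{7/4}$ for exactly transversal coupling and $N^{3/2}$ for every other direction. Heisenberg scaling is available in different settings, namely with fast control [14,15] or with collective noise [16].

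In this paper we solve the large-$N$ problem for the exact dynamics. Neither limit of Ref. [13] applies to it. For every non-parallel coupling, the exponent is $9/5$ in the model of Ref. [1], and $11/6$ is reached in smooth baths. Thus both effects seen in Ref. [1] change the scaling exponent. In the OU model we also obtain the exact prefactor, optimized over all states, ancillas, measurements and times.

Section II fixes the model. Section III derives the short-time channel and bounds its QFI from both sides. The theorems are in Sec. IV, followed by a summary in Sec. V. The Appendix treats long interrogation times. We set $\hbar=1$.

## II. Noisy estimation with $N$ probes

Each probe and its environment evolve under

$$
H=H_s+H_b+\mathcal S\otimes\mathcal B,\qquad H_s=\tfrac12\Delta\sigma_x,\qquad \mathcal S=\sigma_x+\chi\sigma_z, \tag{1}
$$

with $\Delta\neq0$ and $\mathcal B$ linear in bosonic modes. The environments are independent and initially uncorrelated with the probes. Each is in a stationary zero-mean Gaussian state with $\alpha(t)=\langle\mathcal B(t)\mathcal B(0)\rangle$. We represent this state as a Fock vacuum $\Omega$, doubling the modes at nonzero temperature. The model of Ref. [1] is

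$$
\alpha(t)=\tfrac12\Gamma\gamma e^{-\gamma|t|}. \tag{2}
$$

More generally, we allow any continuous $\alpha$ with $\alpha(0)>0$, as well as classical white noise.

By Wick's theorem, the single-probe channel $\Lambda_t$ depends on the environment only through $\alpha$. A real $\alpha$ is also the covariance of a classical Gaussian process. In that case $\Lambda_t$ is an average of unitary channels and is unital.

For $\chi\ne0$ we use Pauli operators $X,Y=iXZ,Z$ adapted to the coupling:

$$
\mathcal S\otimes\mathcal B=Z\otimes B,\qquad \sigma_x=Z\cos\theta+X\sin\theta,\qquad \omega=\Delta\sin\theta .
$$

Here $\sin\theta=|\chi|/\sqrt{1+\chi^2}$, and $B$ has correlation function $c=(1+\chi^2)\alpha$. The transversal coupling $\mathcal S=\sigma_z$ is included as $\theta=\pi/2$, $c=\alpha$. Three-vectors refer to $\boldsymbol\sigma=(X,Y,Z)$.

Let $F_N(t)$ be the QFI for $\Delta$ after free evolution for time $t$, maximized over all states of the probes and a noiseless ancilla. Estimation is local, so the state and the measurement may be tuned to the working value of $\Delta$. We study

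$$
Q_2(N)=\sup_{t>0}F_N(t),\qquad Q_1(N)=\sup_{t>0}\frac{F_N(t)}{t}. \tag{3}
$$

The first is the figure of merit of Ref. [1]. The second is that of Refs. [7–13]. It gives the Cramér-Rao bound $(\delta\Delta)^2\,T\ge1/Q_1$ for independent repetitions of total duration $T$.

Our upper bounds start from the purification method [4–6]. If $\mathcal V$ is an isometric dilation of the $N$-probe channel and $h$ is a bounded Hermitian operator on its environment, then

$$
F_N\le4\|\partial_\Delta\mathcal V+ih\mathcal V\|^2 . \tag{4}
$$

In particular, $F_N\le N^2t^2$. For a single-probe dilation $V$, let $\Sigma(D)$ be the sum of the $N$ products obtained from $V^{\otimes N}$ by replacing one factor with $D$. Expanding $\Sigma(D)^\dagger\Sigma(D)$ gives [4,17]

$$
\|\Sigma(D)\|^2\le N\|D\|^2+N^2\|V^\dagger D\|^2 . \tag{5}
$$

## III. Methodology

In this section $\omega\ne0$. The symbols $O$ and $o$ refer to norms as $t\to0$ at fixed model parameters. We write $\simeq$ when a ratio tends to one.

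### A. The least contracted axis

Let $M_{ij}=\frac12\mathrm{Tr}[\sigma_i\Lambda_t(\sigma_j)]$ be the Bloch matrix [18], and write its largest singular value as $1-2p$. We will show that $p$ governs the precision. With integrals over $[-t/2,t/2]$, define

$$
f=\int B(s)\Omega\,ds,\qquad g=\omega\int sB(s)\Omega\,ds,\qquad k=\frac{\omega t^3}{6}\,[B(0)^2-c(0)]\,\Omega, \tag{6}
$$

and put $q=\|f\|^2$. For white noise, $B(s)\,ds$ is a Wiener increment, $\Omega$ is the constant function on Wiener space, and we set $k=0$.

**Lemma 1.** *We have $p\simeq\|g\|^2+\|k\|^2=o(q^2)$. After input and output rotations fixed at the working point, $M\mathbf e_Z=M^{T}\mathbf e_Z=(1-2p)\mathbf e_Z$, and the channel has a dilation $V$ with*

$$
V=1\otimes\Omega-iZ\otimes f+o(\sqrt q), \tag{7}
$$

$$
V_a^\dagger V_a=p\,[1+o(1)],\qquad V_a\equiv\tfrac12(V-ZVZ), \tag{8}
$$

$$
\partial_\Delta V=-\tfrac{it}{2}\,[V\sigma_x+o(1)]. \tag{9}
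$$

*Proof.* Up to a unitary on the environment, the physical dilation is $V_t=e^{-iH_st/2}We^{-iH_st/2}$, where

$$
W=\mathcal T e^{-i\int Z(s)B(s)ds}(1\otimes\Omega)\equiv1\otimes a-i\boldsymbol\sigma\cdot\mathbf b .
$$

Here $a$ and the three components of $\mathbf b$ are environment vectors, and $Z(s)=e^{iH_ss}Ze^{-iH_ss}$. With $\kappa=\frac12\omega\Delta\cos\theta$,

$$
\begin{aligned}
Z(s)&=Z+\omega sY+s^2(\kappa X-\tfrac12\omega^2Z)+O(t^3),\\
Z(s)Z(s')&=1+i\omega(s-s')X+O(t^2).
\end{aligned}
$$

Suppose first that $c$ is continuous. The $n$th Dyson term has norm at most $(2t\sqrt{c(0)})^n/\sqrt{n!}$. Up to errors $o(t^3)$, the contributions are as follows.

- First order gives $\mathbf b=(\kappa t^2f/12,\ g,\ f+O(t^3))$.
- Second order adds $O(t^2)$ to $a$ and $\ell\Omega+k$ to $b_X$, where $\ell=\omega c(0)t^3/6$.
- Third order adds $O(t^3)$ to $b_Z$.

Put $\delta^2=\|g\|^2+\|k\|^2$ and $\mathbf u_0=(\kappa t^2/12,0,1)$. We have $q\simeq c(0)t^2$ and $\|k\|^2=\omega^2c(0)^2t^6/18$. Also $g=o(t^2)$, because $\int s\,ds=0$. Therefore $\ell=O(\delta)$, $\delta=o(q)$, and

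$$
a=\Omega+o(\sqrt q),\qquad \mathbf b=\mathbf u_0f+\big(\ell\Omega+k,\ g,\ O(\delta)\big)+o(\delta). \tag{10}
$$

For white noise of strength $c_w$, the operator $W$ is $e^{-c_wt/2}$ times the series of iterated Itô integrals. Its $n$th term has norm $(c_wt)^{n/2}/\sqrt{n!}$, and its $X$ and $Y$ components carry an extra factor $O(nt)$. Since $q=c_wt$ and $\delta^2=\omega^2c_wt^3/12$, the same statements hold with $\ell=0$ and $\mathbf u_0=\mathbf e_Z$.

For unit vectors $\mathbf n=\mathbf u-\mathbf v$ and $\mathbf n'=\mathbf u+\mathbf v$, let

$$
R=(\mathbf n'\!\cdot\boldsymbol\sigma)W-W(\mathbf n\cdot\boldsymbol\sigma)=2\boldsymbol\sigma\cdot(\mathbf u\times\mathbf b+\mathbf va)-2i\,\mathbf v\cdot\mathbf b .
$$

The Bloch matrix $M_W$ of $W$ has the same singular values as $M$, and $\mathrm{Tr}R^\dagger R=4(1-\mathbf n'\cdot M_W\mathbf n)$. Hence

$$
p=\min\big\{\|\mathbf u\times\mathbf b+\mathbf va\|^2+\|\mathbf v\cdot\mathbf b\|^2:\ \mathbf u\cdot\mathbf v=0,\ |\mathbf u|^2+|\mathbf v|^2=1\big\}.
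$$

If $\mathbf u\to\mathbf e_Z$ and $\mathbf v=O(\delta)$, then Eq. (10) gives $\mathbf v\cdot\mathbf b=o(\delta)$ and

$$
\mathbf u\times\mathbf b+\mathbf va=(\mathbf u\times\mathbf u_0)f+(\mathbf v+\ell\mathbf e_Y)\Omega+(-g,k,0)+o(\delta). \tag{11}
$$

The squared norms of the three explicit terms add. Indeed, $f$ and $g$ contain one boson and $k$ contains two. Moreover, $\mathrm{Re}\langle f|g\rangle=\omega\iint s'\,\mathrm{Re}\,c(s-s')\,ds\,ds'=0$, because $\mathrm{Re}\,c$ is even.

Choosing $\mathbf u\parallel\mathbf u_0$ and $\mathbf v=-\ell\mathbf e_Y$ yields $p\le\delta^2[1+o(1)]$. A minimizer therefore has $\mathbf u\times\mathbf b+\mathbf va=O(\delta)$. Projecting on $\Omega$ gives $\mathbf v=O(\delta)$, and then $|\mathbf u\times\mathbf u_0|=O(\delta/\sqrt q)=o(\sqrt q)$. After a common sign change if necessary, $\mathbf n$ and $\mathbf n'$ both equal $\mathbf e_Z+o(\sqrt q)$.

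Equation (11) thus applies to the minimizer. It shows that $p\simeq\delta^2$ and that its first two terms are $o(\delta)$. Consequently $R=2(Y\otimes k-X\otimes g)+o(\delta)$ and $R^\dagger R=4p[1+o(1)]$. Rotating $\mathbf n$ and $\mathbf n'$ to $\mathbf e_Z$ by unitaries $1+o(\sqrt q)$ gives Eqs. (7) and (8).

Finally, Duhamel's formula gives

$$
\|\partial_\Delta V_t+\tfrac{it}2V_t\sigma_x\|\le\tfrac12\int_0^t\|\sigma_xV_s-V_s\sigma_x\|\,ds=o(t).
$$

All the rotations used tend to the identity, so Eq. (9) follows. ∎

From now on we work in the frame of Lemma 1 and write

$$
x=4Np .
$$

### B. GHZ probes

Let $|\pm\rangle$ be the eigenvectors of $X$, with $Z|\pm\rangle=|\mp\rangle$. We prepare the Greenberger-Horne-Zeilinger (GHZ) state $(|+\rangle^{\otimes N}-i|-\rangle^{\otimes N})/\sqrt2$, measure $Z$ on every probe, and multiply the outcomes.

Encoding perpendicular to the noise axis is familiar from error-corrected sensing [14], and readout along that axis appears in Refs. [12,16]. The feature needed here is the use of the singular axes of $M$. To leading order, they are the coupling axis rotated backward (input) and forward (output) by half the free precession.

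At the working point, $\tilde Z\equiv V^\dagger ZV=(1-2p)Z+\tau$ with $|\tau|\le2p$. Equation (9) gives $\partial_\Delta\tilde Z=t[Y\sin\theta+o(1)]$. The mean parity is

$$
P=\tfrac12\big(\tilde Z_{++}^N+\tilde Z_{--}^N\big)+\mathrm{Im}\,\tilde Z_{+-}^N .
$$

Since $Y_{\pm\pm}=0$ and $Y_{+-}=i$, we obtain $\partial_\Delta P=Nt(1-2p)^{N-1}[\sin\theta+o(1)]$. The Fisher information of a $\pm1$ outcome is at least $(\partial_\Delta P)^2$. Hence, uniformly in $N$,

$$
F_N(t)\ge N^2t^2\sin^2\theta\,(1-2p)^{2N}[1-o(1)]. \tag{12}
$$

For bounded $x$ we have $(1-2p)^{2N}\simeq e^{-x}$.

### C. Arbitrary probes

We next construct the operator $h$ for Eq. (4). In the eigenbasis of $Z$, write

$$
V|{\uparrow}\rangle=|{\uparrow}\rangle\phi_\uparrow+|{\downarrow}\rangle\psi_\uparrow,\qquad V|{\downarrow}\rangle=|{\downarrow}\rangle\phi_\downarrow+|{\uparrow}\rangle\psi_\downarrow .
$$

The operators $V^\dagger V$, $V^\dagger ZV$ and $\Lambda_t(Z)$ are diagonal. This gives the exact relations

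$$
\langle\phi_\uparrow|\psi_\downarrow\rangle=\langle\phi_\downarrow|\psi_\uparrow\rangle=0,\qquad \langle\psi_\uparrow|\phi_\uparrow\rangle=\langle\phi_\downarrow|\psi_\downarrow\rangle . \tag{13}
$$

In particular, $V_c\equiv V-V_a$ satisfies $V_c^\dagger V_a=0$.

Let $\mathsf A$ be the map with columns $(\phi_\uparrow,\phi_\downarrow)$, and let $\mathsf A^+$ be its pseudoinverse. By Eq. (7), the singular values of $\mathsf A$ are asymptotic to $\sqrt2$ and $\sqrt{2q}$. Let $\mathsf T_X$ have columns $(\psi_\downarrow,\psi_\uparrow)$, and let $\mathsf T_Y$ have columns $(i\psi_\downarrow,-i\psi_\uparrow)$. For $J=X,Y$, Eq. (13) says that $\mathsf A^\dagger\mathsf T_J$ is Hermitian. Therefore

$$
h_J=\mathsf T_J\mathsf A^++(\mathsf T_J\mathsf A^+)^\dagger-\mathsf A\mathsf A^+\mathsf T_J\mathsf A^+
$$

is Hermitian and obeys $h_J\mathsf A=\mathsf T_J$, that is, $h_JV_c=V_aJ$. Its norm is $O(\sqrt{p/q})=o(1)$. With Eq. (8),

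$$
V^\dagger h_JV=\{V_a^\dagger V_a,J\}+V_a^\dagger h_JV_a=2pJ+o(p),\qquad \|h_JV\|\simeq\sqrt p .
$$

For the third direction take $h_Z=i|\Omega\rangle\langle f|-i|f\rangle\langle\Omega|$. Then $\|h_Z\|=\sqrt q$, and Eq. (7) gives $V^\dagger h_ZV=2qZ+o(q)$.

For real coefficients, set

$$
h=r_0+\frac{r_Xh_X+r_Yh_Y}{2p}+\frac{r_Zh_Z}{2q}.
$$

The linear map $r_0+\mathbf r\cdot\boldsymbol\sigma\mapsto V^\dagger hV$ tends to the identity, so it is invertible for small $t$. The Hermitian operator $G=(2i/t)V^\dagger\partial_\Delta V$ equals $\sigma_x+o(1)$. Hence, for each $w\in[0,1]$, there is an $h_w$ with

$$
V^\dagger h_wV=G-(1-w)X\sin\theta,\qquad \|h_wV\|\le\frac{w\sin\theta+o(1)}{2\sqrt p}. \tag{14}
$$

The equality is exact. The estimate uses $p=o(q)$ and is uniform in $w$.

Apply Eqs. (4) and (5) with $D=\partial_\Delta V+\frac{it}2h_wV$. They bound $F_N/(Nt\sin\theta)^2$ by $[w^2+o(1)]/x+(1-w)^2$. The choice $w=x/(1+x)$ gives, uniformly in $N$,

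$$
F_N(t)\le N^2t^2\sin^2\theta\left[\frac1{1+x}+\frac{o(1)}x\right]. \tag{15}
$$

### D. A sharp bound for real correlations

Equations (12) and (15) already fix the exponents. To close the gap between $e^{-x}$ and $1/(1+x)$, we let $h$ act jointly on all environments. For a channel $\Lambda$ with dilation $\mathcal V$ and a Hermitian input operator $J$, define

$$
\eta(\Lambda,J)=\inf_h\|\mathcal VJ-h\mathcal V\| .
$$

This does not depend on the dilation, since every dilation is an isometric image of the minimal one and $h$ can be compressed to that image. Also define

$$
\Phi(x)=\begin{cases}e^{-x},&0\le x\le\frac34,\\[2pt] \big(e^{3/4}+x-\frac34\big)^{-1},&x\ge\frac34 .\end{cases}
$$

**Lemma 2.** *Let $\Lambda$ dephase each qubit $i$ independently in the $X$ basis, multiplying its coherence by $e^{-\mu_i}$. If $\mu=\sum_i\mu_i>0$, then $\eta(\Lambda,\sum_i\mu_iX_i/\mu)^2\le\Phi(2\mu)$.*

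*Proof.* Qubits with $\mu_i=0$ can be omitted. For $s\in\{\pm1\}^N$, use the dilation $|s\rangle\mapsto|s\rangle e_s$. Here $e_s=\bigotimes_ie^{(i)}_{s_i}$ is a product of unit vectors with $\langle e^{(i)}_+|e^{(i)}_-\rangle=e^{-\mu_i}$. We must bound $\max_s\|(z-h)e_s\|^2$, where $z=\sum_i\mu_is_i/\mu\in[-1,1]$.

Suppose $\mu\le3/8$. Let $e_\pm$ correspond to the two constant strings, and choose $h=|e_+\rangle\langle e_+|-|e_-\rangle\langle e_-|$. From $\langle e_\pm|e_s\rangle=e^{-\mu(1\mp z)/2}$ we find

$$
\|(z-h)e_s\|^2=L(z)\equiv z^2-4e^{-\mu}z\sinh\mu z+2e^{-\mu}\cosh\mu z-2e^{-2\mu}.
$$

For $n\ge2$, the coefficient of $z^{2n}$ is $2e^{-\mu}\mu^{2n-1}(\mu-4n)/(2n)!<0$. Thus $L$ is a concave function of $z^2$. Furthermore,

$$
L'(1)=e^{-2\mu}\big[2-\mu(e^{2\mu}+3)\big]>0,
$$

because $\frac38(e^{3/4}+3)<1.92$. Hence $L(z)\le L(1)=e^{-2\mu}$.

For $\mu>3/8$, split $\mu_i=\mu_i'+\mu_i''$ with $\mu_i'=3\mu_i/(8\mu)$, and use separate environments for the two parts. On the first, the preceding construction gives an operator $h'$ with squared error at most $e^{-3/4}$. On the second, the operator

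$$
y_i=\frac{|e_+^{(i)}\rangle\langle e_+^{(i)}|-|e_-^{(i)}\rangle\langle e_-^{(i)}|}{1-e^{-2\mu_i''}} \tag{16}
$$

has mean $s_i$ and variance $(e^{2\mu_i''}-1)^{-1}\le1/(2\mu_i'')$. So $h''=\sum_i\mu_iy_i/\mu$ has mean $z$ and variance at most $(2\mu-\frac34)^{-1}$.

Take $h=wh'+(1-w)h''$. The cross term vanishes because $h''$ is unbiased. The squared error is therefore at most $w^2e^{-3/4}+(1-w)^2/(2\mu-\frac34)$, whose minimum over $w$ is $\Phi(2\mu)$. ∎

**Lemma 3.** *If $c$ is real, then, uniformly for $x$ in compact subsets of $(0,\infty)$,*

$$
F_N(t)\le N^2t^2\sin^2\theta\,[\Phi(x)+o(1)]. \tag{17}
$$

*Proof.* Taking $w=0$ in Eq. (14) gives

$$
\partial_\Delta V+\tfrac{it}2h_0V=-\tfrac{it}2VX\sin\theta+D',
$$

with $V^\dagger D'=0$ and $D'=o(t/\sqrt p)$. By Eq. (5), $\Sigma(D')=o(Nt)$. Adding an arbitrary joint operator to $h$ in Eq. (4), we obtain

$$
\sqrt{F_N}\le Nt\big[\eta(\Lambda_t^{\otimes N},\bar X)\sin\theta+o(1)\big],\qquad \bar X=\frac1N\sum_iX_i . \tag{18}
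$$

The channel is unital, and $M$ is block diagonal and close to the identity. An output rotation about $Z$, which leaves $\eta$ unchanged, makes its $XY$ block symmetric. Then $\Lambda_t$ is a Pauli channel [18]. It applies $1,X',Y',Z$ with probabilities $p_0,p_1,p_2,p_3$, where $X',Y'$ are $X,Y$ rotated about $Z$. We have $p_1+p_2=p$. The eigenvalues of $\mathsf A^\dagger\mathsf A$ are $2p_0$ and $2p_3$, so $p_3\simeq q$.

The unitaries $U_1=X'X$ and $U_2=Y'X=-iZU_1$ are diagonal in the $Z$ basis. It follows that $\sum_lU_l\rho U_l^\dagger=\rho+Z\rho Z$, and

$$
\Lambda_t(\rho)=(p_0-p_3)\rho+\sum_{l=1,2}U_l\,(p_3\rho+p_lX\rho X)\,U_l^\dagger . \tag{19}
$$

Thus each probe undergoes $X$ dephasing of random strength $\mu_i$, followed by a unitary. With probability $p_3+p_l$ we have $e^{-\mu_i}=(p_3-p_l)/(p_3+p_l)$, and otherwise $\mu_i=0$. The $\mu_i$ are independent and uniformly $O(p/q)=o(1)$, with mean $\mathbb E\mu_i\simeq2p$.

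Store these random choices in the environment. In each block use the operator from Lemma 2, with $J=\sum_i\mu_iX_i/\mu$. If $\mu=0$, take $h=0$ and $J=0$. The triangle inequality gives

$$
\eta(\Lambda_t^{\otimes N},\bar X)\le[\mathbb E\,\Phi(2\mu)]^{1/2}+\|\mathbb E(\bar X-J)^2\|^{1/2}. \tag{20}
$$

For every string $s$, with average $\bar s$, the sum $\sum_i\mu_is_i$ has mean $x\bar s/2+o(1)$ and variance at most $N\mathbb E\mu_i^2=o(1)$. Hence $2\mu-x\to0$ and $z-\bar s\to0$ in probability, uniformly in $s$. The operators $\bar X-J$ are diagonal in the $X$ basis and bounded by $2$, so the last term of Eq. (20) tends to zero. Since $\Phi$ is bounded and uniformly continuous, Eq. (18) gives the claim. ∎

The function $\Phi$ has the following property:

$$
\sup_{x>0}x^\zeta\Phi(x)=\sup_{x>0}x^\zeta e^{-x}=(\zeta/e)^\zeta\qquad(0<\zeta\le\tfrac12). \tag{21}
$$

To see this, note that $e^{3/4}-\frac34>1.36>e/2$. For $x\ge\frac34$ we then have $\Phi(x)\le(x+e/2)^{-1}\le(2ex)^{-1/2}$. Thus $x^\zeta\Phi(x)\le2^{-\zeta}e^{-1/2}$, which is the value at $x=\frac12$.

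## IV. Results

### A. Effect of environmental memory

Assume that the noise is white with strength $c_w>0$, or that $c(0)>0$ and

$$
\mathrm{Re}\,c(t)=c(0)-A|t|^\nu+o(|t|^\nu),\qquad0<\nu\le2 .
$$

We require $A>0$ when $\nu<2$. Define $m$ and $K$ as follows.

| Environment | $m$ | $K$ |
|---|---|---|
| white noise | $3$ | $\omega^2c_w/12$ |
| $0<\nu<2$ | $4+\nu$ | $\dfrac{\omega^2A\nu}{2(\nu+1)(\nu+2)(\nu+4)}$ |
| $\nu=2$ | $6$ | $\omega^2[A+4c(0)^2]/72$ |

**Theorem 1.** *Let $\omega\ne0$, $j\in\{1,2\}$ and $\zeta=j/m$. There is a $t_0>0$, independent of $N$, such that, with the suprema in Eq. (3) restricted to $t\le t_0$,*

$$
\Big(\frac\zeta e\Big)^{\zeta}-o(1)\ \le\ \frac{(4K)^\zeta\,Q_j(N)}{N^{2-\zeta}\sin^2\theta}\ \le\ \zeta^\zeta(1-\zeta)^{1-\zeta}+o(1) \tag{22}
$$

*as $N\to\infty$. The protocol of Sec. III B attains the lower bound. If $c$ is real and $\zeta\le\frac12$, the ratio converges to $(\zeta/e)^\zeta$.*

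*Proof.* We have $\|g\|^2=\omega^2\iint ss'\,\mathrm{Re}\,c(s-s')\,ds\,ds'$, to which the constant $c(0)$ does not contribute. Integration at fixed $u=|s-s'|$ gives

$$
\iint_{[-1/2,1/2]^2}ss'|s-s'|^\nu ds\,ds'=\frac16\int_0^1u^\nu(1-3u+2u^3)\,du=-\frac{\nu}{2(\nu+1)(\nu+2)(\nu+4)} .
$$

The term $\|k\|^2=\omega^2c(0)^2t^6/18$ matters only for $\nu=2$. The white-noise value was computed in Lemma 1. That lemma therefore gives $p\simeq Kt^m$ in all three cases.

The ratio in Eq. (22) is the supremum over $t$ of

$$
\Big(\frac{Kt^m}{p}\Big)^{\zeta}\,x^\zeta\,\frac{F_N(t)}{N^2t^2\sin^2\theta}.
$$

For small enough $t_0$, Eq. (15) and $F_N\le N^2t^2$ bound this expression by $Cx^\zeta\min(1,1/x)$, for all $N$ and all $t\le t_0$. Because $0<\zeta<1$, only a fixed compact range of $x$ in $(0,\infty)$ matters. On that range $t\to0$ uniformly as $N\to\infty$.

Equation (12) at $4NKt^m=\zeta$ gives the lower bound. Equation (15) gives the upper bound, since $\max_xx^\zeta/(1+x)=\zeta^\zeta(1-\zeta)^{1-\zeta}$. For real $c$ and $\zeta\le\frac12$, Eqs. (17) and (21) give the limit. ∎

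Memory therefore raises the exponent of $Q_1$ from $5/3$ for white noise to $2-1/(4+\nu)$. This exceeds $7/4$ for every $\nu>0$. An Ohmic bath with an exponential cutoff has $\nu=2$ at any temperature and coupling strength, and yields $N^{11/6}$.

Further smoothness does not improve the short-time exponent. The two-boson vector $k$ survives even for static noise and keeps $p$ at least of order $t^6$.

### B. Parallel versus perpendicular coupling

For the OU environment the restriction on $t$ can be removed.

**Theorem 2.** *Consider the model (1), (2) with fixed $\Gamma,\gamma>0$ and $\Delta\neq0$, optimized over all states, ancillas, measurements and times. For every fixed $\chi\ne0$, as $N\to\infty$,*

$$
Q_2(N)\simeq\frac{\chi^2}{1+\chi^2}\left(\frac{12}{e\,\chi^2\Delta^2\Gamma\gamma^2}\right)^{2/5}N^{8/5}, \tag{23}
$$

$$
Q_1(N)\simeq\frac{\chi^2}{1+\chi^2}\left(\frac{6}{e\,\chi^2\Delta^2\Gamma\gamma^2}\right)^{1/5}N^{9/5}. \tag{24}
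$$

*The protocol of Sec. III B attains $Q_j$ asymptotically at $t^5=6j/(N\chi^2\Delta^2\Gamma\gamma^2)$. For $\chi=0$,*

$$
Q_2(N)=\Theta(N),\qquad Q_1(N)\simeq\frac{N^{3/2}}{2\sqrt{e\Gamma\gamma}} . \tag{25}
$$

*Proof.* Let $\chi\ne0$. The correlation function is real, with $\nu=1$ and $A=(1+\chi^2)\Gamma\gamma^2/2$. Hence $m=5$, $K=\chi^2\Delta^2\Gamma\gamma^2/120$ and $\zeta\le2/5$. Theorem 1 gives Eqs. (23) and (24) for $t\le t_0$. The Appendix proves that $F_N(t)\le CN$ uniformly for $t\ge t_0$, so longer times do not contribute.

For $\chi=0$, the channel is a rotation combined with dephasing in the $\sigma_x$ basis. The coherence factor is $e^{-\mu_1}$, where

$$
\mu_1=2\Gamma\big[t-(1-e^{-\gamma t})/\gamma\big]=\Gamma\gamma t^2+O(t^3).
$$

Here $\partial_\Delta V=-\frac{it}2V\sigma_x$ exactly. The usual GHZ protocol [3] and Lemma 2 give

$$
N^2t^2e^{-2N\mu_1}\le F_N(t)\le N^2t^2\,\Phi(2N\mu_1). \tag{26}
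$$

Since $\Phi(x)\le1/(1+x)$, times $t\ge t_0$ contribute only $O(N)$ to $Q_1$. For shorter times, the argument of Theorem 1 with $x=2N\mu_1$ and $\zeta=\frac12$ gives the stated limit.

Finally, product states achieve $Nt^2e^{-2\mu_1}$. The operators (16) with $\mu_i''=\mu_1$ give the known bound $F_N\le Nt^2/(e^{2\mu_1}-1)$ [5,6]. This is $O(N)$ uniformly in $t$, so $Q_2=\Theta(N)$. ∎

Theorem 2 makes both observations of Ref. [1] quantitative for many probes. The maximal QFI grows with the memory time as $\gamma^{-4/5}$. Its gain over pure dephasing grows as $N^{3/5}$, even though $\chi\neq0$ increases the total coupling strength.

The leading coefficients depend on $\chi$ through $|\chi|^{6/5}/(1+\chi^2)$ and $|\chi|^{8/5}/(1+\chi^2)$. They are largest at

$$
|\chi|=\sqrt{3/2}\ \ \text{for }Q_2,\qquad|\chi|=2\ \ \text{for }Q_1, \tag{27}
$$

whatever the values of $\Delta$, $\Gamma$ and $\gamma$.

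### C. Comparison with earlier limits

The lower bounds above exceed the scalings reported in Ref. [13], both for tilted coupling ($N^{3/2}$) and for transversal coupling ($N^{7/4}$). In a smooth bath the exponent is set by a contraction of order $t^6$, part of which is of fourth order in the coupling. An approximate master equation need not reproduce such a term.

For transversal white noise, Theorem 1 proves the exponent of Ref. [11] in the short-time regime and gives

$$
1/Q_1\simeq(e\,c_w\Delta^2)^{1/3}N^{-5/3}.
$$

The weaker bound (15) replaces $e$ by $9/4$. This is exactly the constant extracted numerically in Ref. [11], whose noise rate is $2c_w$, and it provides an independent check of Lemma 1. That bound was conjectured there to be asymptotically tight. Lemma 3 shows that the optimal mean squared error is larger by the factor $(4e/9)^{1/3}\approx1.065$.

For pure dephasing, the exponent in Eq. (25) is known [7–10]. Equation (26) adds that GHZ states are exactly optimal at any $N$ whenever $2N\mu_1\le3/4$. Together with Eq. (21), it shows that they also attain the optimal Zeno prefactor.

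## V. Summary

We have shown that the short-time precision of many uncontrolled probes is set by the least contracted axis of the single-probe channel. For any non-parallel coupling, this contraction is of order $t^3$ for white noise, $t^5$ for OU noise and $t^6$ for smooth baths. In the OU model it leads to the exact laws (23) and (24) and to the optimal couplings (27).

The scaling results are asymptotic in $N$ and assume one known noise axis per probe. They do not cover a second independent noise component. The rate $Q_1$ assumes fresh environments in each repetition, whereas $Q_2$ concerns a single run. Outside the OU model, our upper bounds apply to $t\le t_0$. For complex correlation functions the exact prefactor remains open, although for smooth baths Eq. (22) fixes that of $Q_1$ to within $1.5\%$.

## Appendix: Long interrogation times

We prove that $F_N(t)\le CN$ for all $t\ge t_0$ in the OU model with $\omega\neq0$. The channel is the average of the unitaries $U_t$ generated by $H_s+\xi(t)Z$, where $\xi$ is a stationary OU process.

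*Support of $U_t$.* Fix $t>0$ and condition on $\xi(0)$ and $\xi(t)$. The OU bridge has full support among continuous paths with these endpoints. Such paths are dense in $L^1[0,t]$, and $U_t$ is continuous in the $L^1$ norm of $\xi$. The support of $U_t$ therefore contains all limits of evolutions driven by integrable functions $\xi$.

A constant $\xi$ cancels the $Z$ part of $H_s$, short pulses give arbitrary $Z$ rotations, and two $\pi$ pulses reverse the $X$ part on a subinterval. So the support contains

$$
e^{-i\beta Z}e^{-i\omega sX/2}e^{-i\beta'Z}\qquad(\beta,\beta'\in\mathbb R,\ |s|\le t).
$$

This set has nonempty interior in $SU(2)$. No nonzero linear functional on $2\times2$ matrices vanishes on it. Hence the Choi matrix $\mathcal C_t$ of $\Lambda_t$ is positive definite.

*Exponential relaxation.* Let $\mathsf O_t$ be the Bloch rotation of $U_t$. On $\mathbb R^3$-valued functions that are square integrable for the stationary law of $\xi$, define

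$$
(P_t\mathbf v)(y)=\mathbb E\big[\mathsf O_t^T\mathbf v(\xi(t))\,\big|\,\xi(0)=y\big].
$$

This is a contraction semigroup, and $M^T$ is its compression to constant functions. Its kernel is dominated by the square-integrable Mehler kernel, so $P_t$ is compact for $t>0$.

If $\|P_t\|=1$, some $\mathbf v\ne0$ attains the norm. Equality in Jensen's inequality then forces $\mathsf O_t^T\mathbf v(\xi(t))=(P_t\mathbf v)(\xi(0))$ almost surely. For fixed endpoints with $\mathbf v(\xi(t))\ne0$, this confines $\mathsf O_t$ to a circle in $SO(3)$, which contradicts the support property. Thus $\|P_t\|<1$, and $\|P_t\|\le C_1e^{-\lambda t}$ for some $\lambda>0$.

Duhamel's formula now gives $\|\partial_\Delta M\|\le C_1^2te^{-\lambda t}$. So $\|\partial_\Delta\mathcal C_t\|\le C_2$ for all $t$. Also $M\to0$, which means that $\mathcal C_t$ tends to a positive multiple of the identity. By continuity, $\mathcal C_t\ge\epsilon>0$ for all $t\ge t_0$.

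*Classical simulation.* We finish with the argument of Ref. [6]. The matrices $\mathcal C_t\pm(\epsilon/C_2)\partial_\Delta\mathcal C_t$ define two channels. To first order in a change $d\Delta$, the channel $\Lambda_t$ is their mixture with probabilities $\frac12(1\pm C_2\,d\Delta/\epsilon)$. The output of $N$ probes is therefore obtained by processing $N$ coins, each with Fisher information $(C_2/\epsilon)^2$. Monotonicity of the QFI gives $F_N(t)\le N(C_2/\epsilon)^2$. ∎
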